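\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\rn{{\mathbb R^n}}
\def\sn{{\mathbb S^{n-1}}}
\def\B{\mathbb B}
\def\cC{\mathcal C}
\def\cT{\mathcal T}
\def\cR{\mathcal R}
\def\cN{\mathcal N}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\lipa{{Lip_\alpha(\rn)}}
\def\cmoa{{{\rm CMO}_\alpha(\rn)}}
\def\com{(T_{\Omega,\beta})_b^m}
\let\g=\gamma
\let\om=\omega
\let\Om=\Omega
\let\ka=\kappa
\let\la=\lambda
\let\ep=\epsilon

\begin{document}

\title[Kernel conditions for rough fractional integrals]
{Necessary and sufficient kernel conditions for rough fractional integrals and Lipschitz commutators}
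\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_{\Omega,\gamma}$ be the fractional integral on $\mathbb R^n$ with kernel $\Omega(x)|x|^{\gamma-n}$, where $\Omega$ is a nonnegative function or measure on the sphere. For $n=2$ and all $1<p<q<\infty$, we determine exactly which $\Omega$ give a bounded operator from $L^p$ to $L^q$. The answer is a Carleson condition on arcs, and it is equivalent to testing the operator on convex sets. For every $n$ and $0<\gamma\le1$, we prove that Oberlin's affine condition on the kernel characterizes boundedness if and only if $\min\{q,p'\}>1+n\gamma/(n-\gamma)$. For $n\ge3$ we show that testing on convex sets does not suffice for all exponents. The results are applied to the boundedness and compactness of iterated commutators with Lipschitz functions.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{s1}

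Let $n\ge2$ and $\g\in(0,n)$. Given $\Om\in L^1(\sn)$, extended to be homogeneous of degree zero, put
\[
T_{\Om,\g}f(x):=\int_\rn\frac{\Om(x-y)}{|x-y|^{n-\g}}f(y)\,dy .
\]
By dilation, a nonzero operator of this form can map $L^p(\rn)$ to $L^q(\rn)$ only if $1/p-1/q=\g/n$. These operators control the commutators
\[
\com f(x):=\int_\rn(b(x)-b(y))^m\frac{\Om(x-y)}{|x-y|^{n-\beta}}f(y)\,dy
\]
with $b\in\lipa$, $0<\alpha\le1$, because
\begin{equation}\label{e-dom}
|\com f|\le\|b\|_{\lipa}^m\,T_{|\Om|,\g}|f|,\qquad \g=m\alpha+\beta .
\end{equation}
For smooth kernels, Janson \cite{Ja} showed that the $L^p$--$L^q$ boundedness of commutators characterizes Lipschitz functions. Guo, He, Wu and Yang \cite{GHWY} treated rough kernels and all orders $m$, and characterized compactness by a space $\cmoa$. Their lower bound for the norm needs no size condition on $\Om$, while their compactness theorem assumes $\Om\in L^r(\sn)$ with $r>p'$. So the admissible symbols are known, and one is left with the question of the admissible kernels.

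The classical sufficient condition is the following; see O'Neil \cite{ON} and Muckenhoupt--Wheeden \cite{MW}. Weighted versions are in \cite{DL}, and a sharp affine version is in \cite{HL}.

\medskip
\noindent{\bf Theorem A.} {\it Let $1<p<q<\infty$ and $1/p-1/q=\g/n$. If $\Om\in L^{n/(n-\g)}(\sn)$, then $T_{\Om,\g}$ is bounded from $L^p(\rn)$ to $L^q(\rn)$.}
\medskip

The purpose of this paper is to find conditions on $\Om\ge0$ which are both necessary and sufficient. We allow any finite positive Borel measure $\mu$ on $\sn$ in place of $\Om$, and write
\[
K(E):=\int_\sn\int_0^\infty\chi_E(t\om)\,t^{\g-1}dt\,d\mu(\om),\qquad T_{\mu,\g}f:=K*f .
\]
The question is then the homogeneous case of Stein's problem \cite{St} of describing the positive $L^p$-improving measures by their size. Much is known about that problem for smooth or algebraic submanifolds \cite{TW,Gr}. Here $\mu$ has no such structure.

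By duality and reflection, the norm does not change when $(p,q)$ is replaced by $(q',p')$. We therefore lose nothing by assuming throughout that
\begin{equation}\label{e-exp}
1<p<q\le p',\qquad s:=\frac\g n=\frac1p-\frac1q .
\end{equation}
We also put
\[
\ka:=\frac q{p'}=(1-s)q-1\in(0,1],\qquad q_0:=1+\frac{\g}{1-s}=1+\frac{n\g}{n-\g}.
\]

\begin{definition}
With suprema over all origin-symmetric convex bodies $E\subset\rn$, let
\[
[\mu]_\g:=\sup_E\frac{K(E)}{|E|^s},\qquad
\cT_{p,q}(\mu):=\sup_E\frac{\|T_{\mu,\g}\chi_E\|_q}{|E|^{1/p}} .
\]
For $n=2$, with $I$ and $J$ ranging over the dyadic arcs of $\mathbb S^1$, let
\[
\cC_{p,q}(\mu):=\sup_J\Bigg(\sum_{I\subset J}\Big(\frac{\mu(I)}{|I|^{s}}\Big)^q\Big(\frac{|I|}{|J|}\Big)^{\ka}\Bigg)^{1/q}.
\]
\end{definition}

By John's theorem, one may use only ellipsoids or only rectangles $E$. The condition $[\mu]_\g<\infty$ is Oberlin's affine condition \cite{Ob1,Ob2} for $K$. Since $T_{\mu,\g}\chi_{2E}\ge K(E)$ on $E$, we always have
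\begin{equation}\label{e-triv}
\mu(\sn)\ls[\mu]_\g\ls\cT_{p,q}(\mu)\le\|T_{\mu,\g}\|_{L^p\to L^q}.
\end{equation}

Our first main result solves the problem in the plane for all exponents.

\begin{theorem}\label{t-plane}
Let $n=2$ and assume \eqref{e-exp}. Then, for every $\mu$,
\[
\|T_{\mu,\g}\|_{L^p\to L^q}\sim\cT_{p,q}(\mu)\sim\cC_{p,q}(\mu).
\]
\end{theorem}

\textbf{An example.} Let $\mu$ be Ahlfors regular of dimension $\sigma\in(0,1]$ on $\mathbb S^1$. The sum defining $\cC_{p,q}(\mu)$ is then comparable to a geometric series, and $T_{\mu,\g}$ is bounded if and only if
\[
\frac1p-\frac1q\le\sigma\qquad\text{and}\qquad\frac{1-\sigma}{q'}<\frac2{p'} .
\]
Both conditions hold when $\sigma$ is close to $1$. Thus for every pair $(p,q)$ the Hardy--Littlewood--Sobolev inequality holds for some kernels carried by a null set of directions.

Our second main result holds in all dimensions. It covers every order $\g\le1$, and hence all first order commutators of singular integrals with $\lipa$ functions.

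\begin{theorem}\label{t-convex}
Let $n\ge2$ and assume \eqref{e-exp}.
\begin{enumerate}
\item[(i)] Suppose that $\g\le1$ or $n=2$. If $q>q_0$, then $\|T_{\mu,\g}\|_{L^p\to L^q}\sim[\mu]_\g$ for every $\mu$.
\item[(ii)] If $q\le q_0$, then there is a nonnegative $\Om\in L^1(\sn)$ with $[\Om]_\g<\infty$ for which $T_{\Om,\g}$ is unbounded from $L^p$ to $L^q$.
\end{enumerate}
\end{theorem}

The next theorem shows that Theorem \ref{t-plane} is special to the plane.

\begin{theorem}\label{t-fail}
Let $n\ge3$ and $q=p'\ge12n$. There is a nonnegative $\Om\in L^1(\sn)$ with $\cT_{p,q}(\Om)<\infty$ for which $T_{\Om,\g}$ is unbounded from $L^p$ to $L^q$.
\end{theorem}

\begin{remark}
Condition \eqref{e-exp} gives $q\le2/(1-s)$, so $q\le q_0$ whenever $\g\ge n/(n-1)$. Hence Theorem \ref{t-convex} decides whether Oberlin's condition is sufficient in all cases except $n\ge3$, $1<\g<n/(n-1)$, $q>q_0$. We leave that case open. We also have no characterization when $n\ge3$ and $q\le q_0$.
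\end{remark}

We return to commutators. For a cube $Q$ let $\mathcal O_\alpha(b;Q):=|Q|^{-1-\alpha/n}\int_Q|b-b_Q|$, where $b_Q$ is the mean of $b$ on $Q$. Following \cite{GHWY}, $\cmoa$ consists of those $b\in\lipa$ for which $\mathcal O_\alpha(b;Q)$ tends to $0$ uniformly in each of the three limits $|Q|\to0$, $|Q|\to\infty$ and ${\rm dist}(0,Q)\to\infty$.

\begin{theorem}\label{t-com}
Let $0<\alpha\le1$, $\beta\ge0$, $m\in\mathbb Z^+$ and $\g=m\alpha+\beta$, and assume \eqref{e-exp}. If $n=2$, put $\cN:=\cC_{p,q}$. If $n\ge3$, assume $\g\le1$ and $q>q_0$, and put $\cN:=[\,\cdot\,]_\g$. Let $\Om\in L^1(\sn)$ be real-valued.
\begin{enumerate}
\item[(i)] $\|\com\|_{L^p\to L^q}\ls\cN(|\Om|)\|b\|^m_{\lipa}$.
\item[(ii)] If $\Om\ge0$ and $\com$ is bounded for $b(x)=|x|^\alpha$, then $\cN(\Om)<\infty$.
\item[(iii)] Suppose that $\cN(|\Om|\chi_{\{|\Om|>k\}})\to0$ as $k\to\infty$, and that on some open subset of $\sn$ the function $\Om$ has constant sign and is not a.e.\ zero. For real-valued $b\in\lipa$, the operator $\com$ is compact from $L^p$ to $L^q$ if and only if $b\in\cmoa$.
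\end{enumerate}
\end{theorem}

Part (iii) extends the unweighted case of \cite[Theorem 1.8]{GHWY}. Our proofs are related to earlier work as follows.
\begin{enumerate}
\item We use Guth's visibility lemma \cite{Gu} in the form given by Gressman \cite{Gr}, who used it to characterize the boundedness of algebraic Radon-like operators on one scaling line. For $\g\le1$ and $q=p'$, Theorem \ref{t-convex}(i) follows quickly from his lemma. The new step needed to reach $q_0$ is Proposition \ref{p-key}, which combines an $L^2$ argument of C\'ordoba type \cite{Co} with visibility in each hyperplane.
\item Planar Radon transforms with a general measure on the directions were studied by Oberlin \cite{Ob3} and recently by Liu, Chen and Zhang \cite{LCZ}, whose criteria for Kakeya averages also involve sums over trees of intervals. Those papers estimate mixed norms of line or tube averages, and the last step of Subsection \ref{s4.2} is of that kind. The passage from the convolution operator to such norms is Lemma \ref{l-bil}, combined with a Whitney decomposition as in \cite{TVV}.
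\item For $q\ge2$ in the plane we use the endpoint restriction theorem of Bak and Seeger \cite{BS}, which sharpens results of Mockenhaupt and Mitsis. We apply it to an analytic family built from the wavelet coefficients of $\mu$.
\end{enumerate}

Section \ref{s2} proves Theorem \ref{t-convex}(i) for $\g\le1$. Sections \ref{s3} and \ref{s4} prove Theorem \ref{t-plane} and the rest of Theorem \ref{t-convex}(i). Section \ref{s5} contains the two counterexamples, and Section \ref{s6} treats commutators.

We write $A\ls B$ if $A\le CB$ with $C$ depending only on the dimension and the exponents, and $A\sim B$ if $A\ls B\ls A$. The closed ball of radius $t$ about the origin is $\B_t$. Ellipsoids are centered at the origin. For a vector $v$, put
\[
X_vf(x):=\int_\R f(x+tv)\,dt,\qquad\rho_E(v):=\sup\{t\ge0:tv\in E\}.
\]
If $E$ is an ellipsoid with longest semiaxis $l$, then $|(E+x)\cap\B_t|\ls t|E|/l$ for all $x$ and $t$. The left endpoint of an interval $I$ is $u_I$, and $7I$ is the concentric interval of length $7|I|$.

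\section{Sufficiency of Oberlin's condition}\label{s2}

In this section $0<\g\le1$ and $[\mu]_\g\le1$. For every closed origin-symmetric convex set $E$ with interior, bounded or not, and every $t>0$, we then have
\begin{equation}\label{e-dist}
\mu\{\om:\rho_E(\om)\ge t\}\le\g t^{-\g}K(E\cap\B_t)\le t^{-\g}|E\cap\B_t|^s .
\end{equation}

\subsection{Ellipsoids associated with a set}

The following is \cite[Lemma 1]{Gr} applied to lines. By Cramer's rule, $L(x)$ is the inverse of the matrix whose columns are the vector fields of that lemma. The case $k=1$ is trivial.

\begin{lemma}\label{l-vis}
Let $\psi\ge0$ be an integrable Borel function on $\R^k$ with bounded support. There is a Borel field of $k\times k$ matrices $L(x)$ with $|\det L(x)|=1$ such that, for every $v\ne0$ and almost every $x$,
\[
\int_\R\psi(x+tv)^{1/k}\,|L(x+tv)v|\,dt\le C_k\|\psi\|_1^{1/k}.
\]
\end{lemma}

\begin{lemma}\label{l-ell}
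Let $S\subset\R^k$ be a bounded Borel set of positive measure. There is a Borel family of ellipsoids $E_x$ with $|E_x|\sim|S|$ and the following property. For every $v\ne0$ and almost every line parallel to $v$, at least half (in length) of the points $x$ of $S$ on that line satisfy $X_v\chi_S(x)\le\rho_{E_x}(v)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{l-vis} with $\psi=\chi_S$, set $E_x:=\{v:|L(x)v|\le2C_k|S|^{1/k}\}$, and apply Chebyshev's inequality on each line.
\end{proof}

\subsection{A refined estimate for the X-ray transform}

\begin{proposition}\label{p-key}
Let $B\subset\rn$ be a bounded Borel set and $b_\om:=X_\om\chi_B$. For each $\om\in\sn$ let $G_\om$ be a union of lines parallel to $\om$, such that $\{(\om,x):x\in G_\om\}$ is Borel. If $|B\cap G_\om|\le V$ for all $\om$, then
\begin{equation}\label{e-key}
\int_\sn\int_{B\cap G_\om}b_\om(x)^\g\,dx\,d\mu(\om)\ls|B|\,V^s\log\Big(2+\frac{|B|}V\Big).
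\end{equation}
\end{proposition}

\begin{proof}
We may assume $|B|>0$. For $h\in2^{\mathbb Z}$ put
\[
G_\om^h:=G_\om\cap\{h\le b_\om<2h\},\qquad F_h(x):=h^\g\mu\{\om:x\in G_\om^h\}.
\]
The left side of \eqref{e-key} is comparable to $\sum_h\int_BF_h$.

{\bf Step I.} We fix $h$ and show that
\begin{equation}\label{e-L2}
\int_BF_h^2\le C_0V^s\int_BF_h .
\end{equation}
The cross-section $S_\om:=G^h_\om\cap\om^\perp$ is bounded, and its $(n-1)$-dimensional measure satisfies $h|S_\om|\le|B\cap G_\om^h|\le V$. Let $\tau_{\om,\om'}:=X_{\om'}\chi_{G^h_\om}$. This function is invariant under translations along both $\om$ and $\om'$. By symmetry in $\om$ and $\om'$,
\[
\int_BF_h^2\le2h^{2\g}\iint\big|B\cap G_\om^h\cap G_{\om'}^h\cap\{\tau_{\om',\om}\le\tau_{\om,\om'}\}\big|\,d\mu(\om')\,d\mu(\om).
\]
For $z\in S_\om$, the set in the integrand meets $z+\R\om$ in length at most $\min\{2h,\tau_{\om',\om}(z)\}$. It misses that line unless $\tau_{\om',\om}(z)\le\tau_{\om,\om'}(z)$. Hence
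\begin{equation}\label{e-L2b}
\int_BF_h^2\le2h^{2\g}\iint\int_{S_\om}\min\{2h,\tau_{\om,\om'}(z)\}\,dz\,d\mu(\om')\,d\mu(\om).
\end{equation}

Fix $\om$ with $|S_\om|>0$. Apply Lemma \ref{l-ell} to $S_\om$ inside $\om^\perp$, and form the cylinders $Z_z:=E_z+\R\om$. If $v$ is the projection of $\om'$ to $\om^\perp$, then $\tau_{\om,\om'}(z)=X_v\chi_{S_\om}(z)$ and $\rho_{Z_z}(\om')=\rho_{E_z}(v)$. When $v=0$ both are infinite on $S_\om$. Thus
\[
\int_{S_\om}\min\{2h,\tau_{\om,\om'}(z)\}\,dz\le2\int_{S_\om}\min\{2h,\rho_{Z_z}(\om')\}\,dz .
\]
Since $|Z_z\cap\B_t|\ls t|S_\om|$ and $\g-s<1$, estimate \eqref{e-dist} gives
\[
\int\min\{2h,\rho_{Z_z}(\om')\}\,d\mu(\om')\ls\int_0^{2h}t^{s-\g}|S_\om|^s\,dt\ls h^{1-\g}V^s .
\]
So the right side of \eqref{e-L2b} is $\ls V^sh^\g\int h|S_\om|\,d\mu\le V^s\int_BF_h$. This proves \eqref{e-L2}.

{\bf Step II.} We sum over $h$. Now let $E_x$ be the ellipsoids associated with $B$, and let $l_x$ be the longest semiaxis of $E_x$. Put
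\[
F_h^*(x):=h^\g\mu\{\om:x\in G_\om^h,\ b_\om(x)\le\rho_{E_x}(\om)\}\le F_h(x).
\]
By Lemma \ref{l-ell}, $\int_BF_h\le2\int_BF_h^*$. Hence \eqref{e-L2} gives $\int_B(F_h^*)^2\le2C_0V^s\int_BF_h^*$, so the set $\{F_h^*>4C_0V^s\}$ carries at most half of $\int_BF_h^*$. Therefore
\[
\int_BF_h\ls\int_B\min\{F_h^*,V^s\}.
\]
We have $F_h^*(x)=0$ for $h>l_x$, and \eqref{e-dist} gives $F_h^*(x)\ls(h|B|/l_x)^s$ for $h\le l_x$. Consequently $\sum_h\min\{F_h^*(x),V^s\}\ls V^s\log(2+|B|/V)$. Integrating over $B$ proves \eqref{e-key}.
\end{proof}

\subsection{Proof of Theorem \ref{t-convex}(i) for $\g\le1$}\label{s2.3}

Let $A,B$ be bounded Borel sets with $0<|A|\le|B|$, and put $a_\om:=X_\om\chi_A$, $b_\om:=X_\om\chi_B$. Since $t^{\g-1}$ is nonincreasing,
\[
\Lambda:=\int_BT_{\mu,\g}\chi_A\ls\int_\sn\int_Ab_\om^\g\,dx\,d\mu(\om).
\]
Fix $\la_0\in(0,1]$. The lines with $a_\om>\la_0b_\om$ contribute at most
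\[
\la_0^{-\g}\int_\sn\int_Aa_\om^\g\,dx\,d\mu\ls\la_0^{-\g}|A|^{1+s},
\]
by Proposition \ref{p-key} for the set $A$ with $G_\om=\rn$ and $V=|A|$.

For $\la=2^{-j}\la_0$, $j\ge0$, let $G_\om:=\{\la b_\om/2<a_\om\le\la b_\om\}$. Then $|B\cap G_\om|\le2|A|/\la$ and $\int_{A\cap G_\om}b_\om^\g\le\la\int_{B\cap G_\om}b_\om^\g$. Applying Proposition \ref{p-key} and summing over $j$, we obtain
\[
\Lambda\ls\la_0^{-\g}|A|^{1+s}+\la_0^{1-s}|A|^s|B|\log(2+|B|/|A|).
\]
Choose $\la_0^{1+\g-s}=|A|/|B|$. Since $\g/(1+\g-s)=1/q_0'<1/q'$,
\[
\Lambda\ls|A|^{1+s}(|B|/|A|)^{1/q'}=|A|^{1/p}|B|^{1/q'}.
\]
If $|B|\le|A|$, the same bound follows by exchanging the two sets, reflecting $\mu$ and using $p'>q_0$. Thus $T_{\mu,\g}$ has restricted weak type $(p,q)$ on the whole open segment $1/p-1/q=s$, $\min\{q,p'\}>q_0$. As $p<q$, the Marcinkiewicz theorem gives strong type on this segment. The reverse inequality is \eqref{e-triv}. \qed

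\section{Necessity of the Carleson condition}\label{s3}

We first pass from directions to slopes. We then prove the lower bound in Theorem \ref{t-plane} by testing on parallelograms.

\subsection{Slope coordinates}

Suppose that $\mu$ is supported in a compact subset of $\{\om_1>0\}$. Let $\nu$ be the image of $\om_1^{-\g}\mu$ under $\om\mapsto(\om_2,\dots,\om_n)/\om_1$. Then
\[
K(E)=\int_{\R^{n-1}}\int_0^\infty\chi_E(t,tu)\,t^{\g-1}dt\,d\nu(u).
\]
Every compactly supported finite positive measure $\nu$ arises in this way.

\begin{lemma}\label{l-slice}
If $\nu(D)\le|D|^s$ for all convex bodies $D\subset\R^{n-1}$, then $[\mu]_\g\ls1$.
\end{lemma}

\begin{proof}
Let $E$ be an origin-symmetric convex body and $w:=\max_Ex_1$. Each slice $E\cap\{x_1=t\}$ has measure $\ls|E|/w$. Hence
\[
K(E)\ls\int_0^wt^{\g-1}\big(t^{1-n}|E|/w\big)^sdt=|E|^s/s.\qedhere
\]
\end{proof}

From here to the end of Section \ref{s4}, $n=2$ and $\g=2s$. Define $\cC_{p,q}(\nu)$ by the same formula as before, using the dyadic intervals of $\R$. Let $J$ be any interval. Let $\mathcal I$ be a family of subintervals of $J$ in which, for each $r$, those with length in $[r,2r]$ have bounded overlap. Then
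\begin{equation}\label{e-car}
\sum_{I\in\mathcal I}\nu(I)^q|I|^{\ka-sq}\ls\cC_{p,q}(\nu)^q|J|^\ka .
\end{equation}
Indeed, each $I$ is covered by at most two dyadic intervals of comparable length, and each dyadic interval is used a bounded number of times. The same holds on the circle.

It follows that $\cC_{p,q}$ changes by a bounded factor under translations, rotations and bi-Lipschitz changes of variable. The three quantities in Theorem \ref{t-plane} are monotone and subadditive in $\mu$. After splitting the circle into four arcs and rotating, we may therefore assume that $\nu$ is supported in $[-1,1]$. Then $\cC_{p,q}(\mu)\sim\cC_{p,q}(\nu)$, because the dyadic $I\subset J$ with $|I|>1$ contribute $\ls\nu(\R)^q|J|^\ka$ to \eqref{e-car}.

If $\cC_{p,q}(\nu)\le1$, then \eqref{e-car} gives
\begin{equation}\label{e-fro}
\nu(I)\ls|I|^s\qquad\text{for all intervals }I .
\end{equation}
Conversely, \eqref{e-fro} implies $\cC_{p,q}(\nu)\ls1$ when $\ka>s$, which is the same as $q>q_0$. In that case
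\begin{equation}\label{e-conv}
\sum_{I\subset J}\nu(I)^q|I|^{\ka-sq}\ls\sum_{I\subset J}\nu(I)|I|^{\ka-s}\ls|J|^\ka .
\end{equation}

\subsection{Lower estimates}

\begin{proposition}\label{p-low}
We have $\cC_{p,q}(\nu)\ls\cT_{p,q}(\mu)$.
\end{proposition}

\begin{proof}
Fix a dyadic interval $J$. For dyadic $I\subset J$ write $R:=|J|/|I|$, and put
\begin{align*}
P_J&:=\{y:|y_1|\le1,\ |y_2-u_Jy_1|\le5|J|\},\\
U_I&:=\{x:2R\le x_1<4R,\ x_2/x_1\in I\}.
\end{align*}
The sets $U_I$ are disjoint and $|U_I|=6R|J|$. If $x\in U_I$, $u\in I$ and $|t-x_1|\le1$, then
\[
|x_2-tu-u_J(x_1-t)|\le|x_2-x_1u|+|u-u_J|\le5|J|,
\]
so $x-t(1,u)\in P_J$. Thus $T_{\mu,\g}\chi_{P_J}\gs R^{\g-1}\nu(I)$ on $U_I$, and
\[
\sum_{I\subset J}\nu(I)^q\Big(\frac{|J|}{|I|}\Big)^{(\g-1)q+1}|J|\ls\cT_{p,q}(\mu)^q|J|^{q/p}.
\]
Since $(1-\g)q-1=\ka-sq$ and $q/p=1+sq$, this is the assertion.
\end{proof}

\section{Sufficiency of the Carleson condition}\label{s4}

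Let $\nu$ be a compactly supported measure on $\R$ with $\cC_{p,q}(\nu)\le1$. We estimate the operator
\[
Tf:=\int A_uf\,d\nu(u),\qquad A_uf(x):=\int_\R f(x-t(1,u))\,|t|^{\g-1}dt,
\]
which dominates $T_{\mu,\g}$. By positivity, it suffices to consider $0\le f\in C_c^\infty(\R^2)$.

\subsection{Upper estimates for $q\ge2$}\label{s4.1}

\begin{proposition}\label{p-high}
If $q\ge2$ and $\ka<1$, then $\|T\|_{L^p\to L^q}\ls1$.
\end{proposition}

Fix $\zeta\in C_c^\infty(\{1/2<|t|<2\})$. For a function $g$ on $\R$, let $S_g$ be the operator with Fourier multiplier $\zeta(\xi_2)g(-\xi_1/\xi_2)$. Let $\psi_I(u):=|I|^{-1/2}\psi((u-u_I)/|I|)$ be the Meyer wavelets \cite{Me}. Here $\psi$ is a real Schwartz function and $\widehat\psi$ has compact support away from $0$. The $\psi_I$ form an orthonormal basis of $L^2(\R)$ and an unconditional basis of $L^w(\R)$ for $1<w<\infty$. Define $p_0$ by $p_0'=2/\ka$.

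\begin{lemma}\label{l-ends}
Let $0<\ka<1$, and let $g=\sum_Ig_I\psi_I$ be a finite sum.
\begin{enumerate}
\item[(a)] If $|g_I|\le|I|^{-1/2}$ for all $I$, then $\|S_g\|_{L^1\to L^\infty}\ls1$.
\item[(b)] If $\sum_{I\subset J}|g_I|^2\le|J|^\ka$ for all dyadic $J$, then $\|S_g\|_{L^{p_0}\to L^2}\ls1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of $S_{\psi_I}$ is a constant multiple of
\[
|I|^{1/2}\int\zeta(t)|t|\,\widehat\psi(|I|x_1t)\,e^{i(x_2-u_Ix_1)t}\,dt .
\]
It vanishes unless $|I||x_1|\sim1$, and it is $O(|I|^{1/2}(1+|x_2-u_Ix_1|)^{-2})$. For fixed $x$, only boundedly many lengths $|I|$ occur. For each of them, the numbers $u_Ix_1$ form a progression with step $\sim1$. So the kernel of $S_g$ is bounded.

(b) We first show that $\sigma:=|g|^2du$ satisfies $\sigma(J)\ls|J|^\ka$ for all dyadic intervals, and hence for all intervals. The terms with $|I|\le|J|$ and $I\subset7J$ are handled by orthonormality. Since $|g_I|\le|I|^{\ka/2}$, the sum of the other terms is bounded on $J$ by a constant times
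\[
\sum_{2^j>|J|}2^{j(\ka-1)/2}+\sum_{2^j\le|J|}2^{j(\ka-1)/2}\frac{2^j}{|J|}\ls|J|^{(\ka-1)/2}.
\]
This proves the claim. By Plancherel's theorem, it remains to show that
\begin{equation}\label{e-res}
\iint|\widehat f(-ut,t)|^2|\zeta(t)|^2|t|\,dt\,d\sigma(u)\ls\|f\|_{p_0}^2
\end{equation}
for every measure with $\sigma(J)\ls|J|^\ka$.

By monotone convergence we may assume that $\sigma$ is supported in some $[-M,M]$. Replacing $\sigma$ by $M^{-\ka}\sigma(M\,\cdot)$ and $f$ by $M^{-1}f(x_1/M,x_2)$ multiplies both sides of \eqref{e-res} by $M^{-\ka}$. So we may take $M=1$. The left side is then $\int|\widehat f|^2d\mathfrak m$, where $\mathfrak m$ has mass $\ls1$ and gives mass $\ls r^{1+\ka}$ to every disc of radius $r$. Moreover,
\[
|\widehat{\mathfrak m}(x)|\ls\int_{[-1,1]}(1+|x_2-ux_1|)^{-2}d\sigma(u)\ls(1+|x|)^{-\ka}.
\]
We now use \cite[Theorem 1.1]{BS}. It states that a finite measure $\mathfrak m$ on $\R^d$ with ball growth $r^a$ and Fourier decay $|x|^{-b}$, where $0<a<d$ and $0<b\le a/2$, satisfies $\|\widehat f\|_{L^2(\mathfrak m)}\ls\|f\|_r$ for $r=\frac{2(d-a+b)}{2(d-a)+b}$. For $d=2$, $a=1+\ka$ and $b=\ka$, we get $r=2/(2-\ka)=p_0$.
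\end{proof}

\begin{proof}[Proof of Proposition \ref{p-high}]
By \eqref{e-car} and Minkowski's inequality, mollifying $\nu$ keeps $\cC_{p,q}(\nu)$ bounded. By Fatou's lemma we may therefore assume $\nu\in C_c^\infty(\R)$. Then $Tf\in L^q$ by Theorem A. Away from $\xi_2=0$, the multiplier of $T$ is
\[
|\xi_2|^{-\g}g(-\xi_1/\xi_2),\qquad g(u):=\int_\R|t|^{\g-1}\widehat\nu(t)e^{itu}\,dt .
\]
The function $g$ is bounded, and it lies in $L^w$ for large finite $w$ by the Hausdorff--Young inequality.

Let $\Delta_j$ be smooth Littlewood--Paley projections in the variable $\xi_2$. Since $p\le2\le q$,
\[
\|Tf\|_q^2\ls\sum_j\|\Delta_jTf\|_q^2,\qquad\sum_j\|\Delta_jf\|_p^2\ls\|f\|_p^2 .
\]
By dilation invariance, it is thus enough to prove $\|S_g\|_{L^p\to L^q}\ls1$.

Write $\langle g,\psi_I\rangle=|I|^{1/2-s}e_I$. The function $\psi^*(v):=\int|t|^{\g-1}\overline{\widehat\psi(t)}e^{-itv}dt$ is Schwartz, and
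\[
|e_I|=|I|^{-s}\Big|\int\psi^*\Big(\frac{u-u_I}{|I|}\Big)d\nu(u)\Big|\ls|I|^{-s}\sum_{l\in\mathbb Z}(1+|l|)^{-3}\nu(I+l|I|).
\]
By \eqref{e-car} and Minkowski's inequality,
\begin{equation}\label{e-eI}
\sum_{I\subset J}|e_I|^q|I|^\ka\ls|J|^\ka .
\end{equation}
For a finite family $\mathcal F$ of intervals with $e_I\ne0$, set
\[
g_z:=\sum_{I\in\mathcal F}\frac{e_I}{|e_I|}\,|e_I|^{qz/2}\,|I|^{((1+\ka)z-1)/2}\,\psi_I .
\]
Lemma \ref{l-ends}(a) applies when ${\rm Re}\,z=0$. By \eqref{e-eI}, part (b) applies when ${\rm Re}\,z=1$. At $z=2/q$ we have $z/p_0'=1/p'$ and $((1+\ka)z-1)/2=1/2-s$. Stein's interpolation theorem therefore bounds the $L^p\to L^q$ norm of $S_{g_{2/q}}$ uniformly in $\mathcal F$, and $g_{2/q}=\sum_{I\in\mathcal F}\langle g,\psi_I\rangle\psi_I$. These partial sums converge to $g$ in $L^w$, so the associated bilinear forms converge on Schwartz functions. This completes the proof.
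\end{proof}

\subsection{Upper estimates for $q<2$}\label{s4.2}

\begin{proposition}\label{p-lowq}
If $q<2$ and $\ka\le s$, then $\|T\|_{L^p\to L^q}\ls1$.
\end{proposition}

Under these assumptions $\g<1$ and $1/p'<s$. Define $r$ and $\tilde r$ by $1/r=1-2/p'$ and $1/\tilde r=1-\g$. Then
\begin{equation}\label{e-r}
\frac1r+\frac1{\tilde r}=\frac2q,\qquad1<r<q<\tilde r .
\end{equation}
Write $\cR_uf(y):=\int_\R f(t,y+tu)\,dt$. The main step is a bilinear estimate for separated directions.

\begin{lemma}\label{l-bil}
Let $\nu_1,\nu_2$ be positive measures of mass at most $1$ whose supports are at distance at least $\delta$. Put $F_i:=\int A_uf\,d\nu_i(u)$ and $N^r:=\int\|\cR_uf\|_r^r\,d(\nu_1+\nu_2)(u)$. Then
\[
\int_{\R^2}\min\{F_1,F_2\}\max\{F_1,F_2\}^{q-1}\,dx\ls\delta^{\ka-sq}N^q .
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $f(x_1/\delta,x_2)$ and $u$ by $u/\delta$ multiplies the left side by $\delta^{\g q+1}$ and $N$ by $\delta$. Since $\ka-sq=q-\g q-1$, we may assume $\delta=1$. By homogeneity we may also assume $N=1$.

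Let $\Phi(t):=\min\{t,t^q\}$. It is comparable to a convex function vanishing at $0$, so Jensen's inequality holds for $\Phi$, up to a constant, for measures of mass at most $1$. Also $\Phi(ct)\le c^q\Phi(t)$ for $c\ge1$. Put
\[
\Psi(\theta):=\theta^r\iint\Phi\big(\cR_uf(y)/\theta\big)\,dy\,d(\nu_1+\nu_2)(u).
\]
Since $1<r<q$, we have
\begin{equation}\label{e-Psi}
\Psi\le1,\qquad\int_0^\infty\Psi(\theta)\frac{d\theta}\theta\ls1 .
\end{equation}
Given $\tau_1,\tau_2>0$, there are unique $\theta_1,\theta_2>0$ with $\tau_1=\theta_1\theta_2^{r/\tilde r}$ and $\tau_2=\theta_2\theta_1^{r/\tilde r}$. By \eqref{e-r}, $(\theta_1\theta_2)^{-r}=(\tau_1\tau_2)^{-q/2}$. We claim that
\begin{equation}\label{e-joint}
|\{F_1>\tau_1,\ F_2>\tau_2\}|\ls(\tau_1\tau_2)^{-q/2}\big(\Psi(\theta_1)+\Psi(\theta_2)\big).
\end{equation}

Set $R_1:=\theta_2^{-r}$ and $R_2:=\theta_1^{-r}$, so that $\tau_i=\theta_iR_i^{\g-1}$. Let $U_i$ be the part of $F_i$ coming from $|t|\le R_i$. Then
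\[
F_i\le U_i+R_i^{\g-1}V_i,\qquad V_i(x):=\int\cR_uf(x_2-ux_1)\,d\nu_i(u).
\]
We apply Jensen's inequality first to $\nu_i$, and then, on each line, to the probability measure $f\,dt/\cR_uf(y)$. This gives
\begin{align*}
\int\Phi(U_i/\tau_i)\,dx
&\ls\iint\int_{|t|\le R_i}\Phi\big(|t|^{\g-1}\cR_uf(y)/\tau_i\big)\,dt\,dy\,d\nu_i(u)\\
&\le R_i\theta_i^{-r}\Psi(\theta_i)\int_{-1}^1|t|^{-q/\tilde r}dt .
\end{align*}
Hence $|\{U_i>\tau_i/2\}|\ls(\theta_1\theta_2)^{-r}\Psi(\theta_i)$. Next, for $u$ and $u'$ in the two supports, the map $x\mapsto(x_2-ux_1,x_2-u'x_1)$ has Jacobian $|u-u'|\ge1$. Jensen's inequality therefore gives
\[
|\{V_1>\theta_1/2,\ V_2>\theta_2/2\}|\ls\int\Phi\Big(\frac{V_1}{\theta_1}\Big)\Phi\Big(\frac{V_2}{\theta_2}\Big)dx\ls(\theta_1\theta_2)^{-r}\Psi(\theta_1)\Psi(\theta_2).
\]
These three sets cover $\{F_1>\tau_1,F_2>\tau_2\}$. As $\Psi\le1$, \eqref{e-joint} follows.

Finally, take $\tau_1=\tau$ and $\tau_2=w\tau$ with $0<w\le1$. Then
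\begin{align*}
\int_{\{F_2\le F_1\}}F_2F_1^{q-1}
&\ls\int_0^1\int_0^\infty w\tau^q\,|\{F_1>\tau,\ F_2>w\tau\}|\,\frac{d\tau}\tau\frac{dw}w\\
&\ls\int_0^1w^{1-q/2}\int_0^\infty\big(\Psi(\theta_1)+\Psi(\theta_2)\big)\frac{d\tau}\tau\frac{dw}w .
\end{align*}
For fixed $w$, each $\theta_i$ is a constant multiple of $\tau^{q/(2r)}$. By \eqref{e-Psi} and $q<2$, the last expression is $\ls1$. The set $\{F_1\le F_2\}$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-lowq}]
Let $\|f\|_p=1$.

{\bf Step I.} We reduce to separated directions. Call $(I,I')$ a Whitney pair if $I$ and $I'$ are dyadic intervals of the same length whose closures are disjoint, while the closures of their parents meet. Then $I'\subset7I$ and ${\rm dist}(I,I')\ge|I|$. The products $I\times I'$ partition $\{u\ne u'\}$.

Let $\sigma$ be a finite nonatomic measure on $\R$. Using its distribution function as a variable, and $1<q<2$, we find
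\begin{align*}
\sigma(\R)^q&=q(q-1)\iint_{u<u'}\sigma([u,u'])^{q-2}\,d\sigma(u)\,d\sigma(u')\\
&\ls\sum_{(I,I')}\int_0^{\sigma(I)}\!\!\int_0^{\sigma(I')}(y+y')^{q-2}\,dy'\,dy\\
&\ls\sum_{(I,I')}\min\{\sigma(I),\sigma(I')\}\max\{\sigma(I),\sigma(I')\}^{q-1}.
\end{align*}
By \eqref{e-fro}, this applies to $d\sigma(u)=A_uf(x)\,d\nu(u)$ for each $x$. Integrate in $x$, and use Lemma \ref{l-bil} for the restrictions of $\nu/\nu(7I)$ to $I$ and $I'$. We obtain
\begin{equation}\label{e-sum}
\|Tf\|_q^q\ls\sum_I|I|^{\ka-sq}\nu(7I)^{q-q/r}\Big(\int_{7I}\|\cR_uf\|_r^r\,d\nu(u)\Big)^{q/r}.
\end{equation}

{\bf Step II.} We bound $\|\cR_uf\|_r$ by Poisson kernels. Apply Lemma \ref{l-vis} with $\psi=f^p$. As $|\det L(x)|=1$, there are $h=h(x)>0$ and $c=c(x)\in\R$ such that
\[
|L(x)(1,u)|^{-2}=\frac h{h^2+(u-c)^2}=:P_x(u).
\]
The weight $W:=f^{p/2}P_x(u)^{-1/2}$ satisfies $\cR_uW\ls1$ almost everywhere. By H\"older's inequality on the set $\{f>0\}$, $(\cR_uf)^r\ls\cR_u(f^rW^{1-r})$. Since $r+(1-r)p/2=p$, it follows that
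\[
\|\cR_uf\|_r^r\ls\int f(x)^pP_x(u)^\eta\,dx,\qquad\eta:=\frac{r-1}2=\frac r{p'} .
\]
Note that $\eta q/r=\ka$ and $\eta<\ka\le s$. Insert this bound in \eqref{e-sum}, and apply Jensen's inequality to the probability measure $f^pdx$. It then suffices to prove, uniformly in $x$, that
\begin{equation}\label{e-poi}
\sum_I|I|^{\ka-sq}\nu(7I)^{q-q/r}\Big(\int_{7I}P_x^\eta\,d\nu\Big)^{q/r}\ls1 .
\end{equation}

{\bf Step III.} Let $D_I:=h+{\rm dist}(c,7I)$. First consider the intervals with $|I|\le D_I$ and $2^jh\le D_I<2^{j+1}h$, for a fixed $j\ge0$. On $7I$ we have $P_x\ls4^{-j}/h$, and all these $7I$ lie in one interval of length $\sim2^jh$. By \eqref{e-car}, they contribute $\ls(4^{-j}/h)^\ka(2^jh)^\ka=2^{-j\ka}$ to \eqref{e-poi}.

The remaining intervals satisfy $|I|>D_I\ge h$, and there are boundedly many of each length. Choose $\ep\in(0,1)$ with $(1+\ep)\eta<s$. Since $P_x(u)\le h^\ep|u-c|^{-1-\ep}$, estimate \eqref{e-fro} gives
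\[
\int_{7I}P_x^\eta\,d\nu\ls h^{\ep\eta}|I|^{s-(1+\ep)\eta}.
\]
Together with $\nu(7I)\ls|I|^s$, this bounds the corresponding term of \eqref{e-poi} by a constant times $(h/|I|)^{\ep\ka}$. Summing the two geometric series proves \eqref{e-poi}.
\end{proof}

\subsection{Proofs of Theorem \ref{t-plane} and of Theorem \ref{t-convex}(i) for $n=2$}

By \eqref{e-triv} and Proposition \ref{p-low}, Theorem \ref{t-plane} follows once we bound $T_{\mu,\g}$ under the assumption $\cC_{p,q}(\nu)\le1$. Propositions \ref{p-high} and \ref{p-lowq} leave two cases.

\textbf{Case 1.} $q<2$ and $\ka>s$. Then $\g<1$ and $q>q_0$. By \eqref{e-fro} and Lemma \ref{l-slice}, $[\mu]_\g\ls1$, and Subsection \ref{s2.3} applies.

\textbf{Case 2.} $\ka=1$, that is, $q=p'>2$. Choose $\tilde q\in(2,q)$ with $(1-s)\tilde q-1>s$, and let $1/\tilde p=1/\tilde q+s$. By \eqref{e-fro} and \eqref{e-conv}, $\cC_{\tilde p,\tilde q}(\nu)\ls1$. Proposition \ref{p-high} gives the bound from $L^{\tilde p}$ to $L^{\tilde q}$. Interpolating it with the dual bound gives the bound from $L^p$ to $L^{p'}$.

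This proves Theorem \ref{t-plane}. If $[\mu]_\g\le1$, then testing $K$ on rectangles with sides $2$ and $2|I|$ gives $\mu(I)\ls|I|^s$ for all arcs $I$. For $q>q_0$, the computation \eqref{e-conv} gives $\cC_{p,q}(\mu)\ls1$. Theorem \ref{t-convex}(i) for $n=2$ now follows from Theorem \ref{t-plane}. \qed

\section{Sharpness of the conditions}\label{s5}

In both proofs below, it suffices to find nonnegative functions $\Om_k$ whose operator norms are at least $4^k$, while $[\Om_k]_\g\le1$ or $\cT_{p,q}(\Om_k)\le1$, respectively. By \eqref{e-triv} and positivity, $\Om:=\sum_k2^{-k}\Om_k$ then has the required properties.

We work in slope coordinates. By completing squares, every ellipsoid $E\subset\R^k$ is contained in a set
\begin{equation}\label{e-box}
\{y:|y_i-\ell_i(y_1,\dots,y_{i-1})|\le r_i,\ 1\le i\le k\},\qquad r_1\cdots r_k\sim|E|,
\end{equation}
where the $\ell_i$ are linear and $\ell_1=0$.

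\subsection{Proof of Theorem \ref{t-convex}(ii)}

Let $\la$ be the natural probability measure on a central Cantor set of dimension $s$ in $[0,1]$, and let $\nu:=\la^{\otimes(n-1)}$. Since $\la(I)\ls|I|^s$, John's theorem, \eqref{e-box} and Fubini's theorem give $\nu(D)\ls|D|^s$ for all convex bodies $D$. The mollifications of $\nu$ satisfy the same bound. By Lemma \ref{l-slice}, their constants $[\,\cdot\,]_\g$ are uniformly bounded.

Fix a nonzero continuous $f\ge0$ supported in $\B_1$. For large $R$, consider $K*f$ on the slab $R\le x_1<2R$. There it has integral $\sim R^\g$, and its support has measure $\ls R^{1+(n-1)s}=R^{1+\g-s}$. By H\"older's inequality and $q\le q_0$,
\[
\int_{R\le x_1<2R}(K*f)^q\gs R^{\g-(1-s)(q-1)}\ge1 .
\]
Hence $K*f\notin L^q$. By Fatou's lemma, the operator norms for the mollified measures tend to infinity. \qed

\subsection{Proof of Theorem \ref{t-fail}}

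Here $s=1-2/q$ and $q/p=q-1$. Let $d$ be a large integer, and put
\[
H:=d^{2n},\quad\delta:=\frac1{dH},\quad D:=d^{n-1},\quad Z:=\bigcup_{j=0}^{H-1}\Big[\frac jH,\frac jH+\delta\Big].
\]
Let $\la$ be the probability measure with density $d\cdot\chi_Z$, and let $\nu:=\la^{\otimes(n-1)}$, with variables $u_2,\dots,u_n$. For every interval $I$,
\begin{equation}\label{e-la}
\la(I)\ls\min\{d|I|,\ |I|+1/H\}.
\end{equation}

{\bf Step I.} We bound the operator norm from below. Let $Z'$ be the $3\delta$-neighborhood of $H^{-1}\mathbb Z\cap[-1,1]$, and set
\[
A:=[-\delta,\delta]\times(Z')^{n-1},\qquad B:=[1,1+\delta]\times Z^{n-1}.
\]
Then $|A|\sim|B|=\delta/D$. If $x\in B$, $t\in[1,1+\delta]$ and $u\in Z^{n-1}$, then $x-(t,tu)\in A$. So $K*\chi_A\gs\delta$ on $B$, and
\begin{equation}\label{e-big}
\|T_{\mu,\g}\|_{L^p\to L^q}^q\gs\big(\delta(D/\delta)^s\big)^q=D^{q-2}\delta^2 .
\end{equation}

{\bf Step II.} We reduce the testing constant to one scale. Let $K_0$ be the restriction of $K$ to $1\le x_1<2$. It has mass $\sim1$, density $\ls D$, and support in a fixed ball. For an ellipsoid $E$ put $N(E):=\|K_0*\chi_E\|_q/|E|^{1/p}$. Every finite positive measure $\sigma$ satisfies
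\begin{equation}\label{e-sup}
\frac{\|\sigma*\chi_E\|_q^q}{|E|^{q/p}}\le\sigma(\rn)\,|E|\,\sup_x\Big(\frac{\sigma(E+x)}{|E|}\Big)^{q-1}.
\end{equation}
Let $l$ be the longest semiaxis of $E$. If $l\le1$, then \eqref{e-sup} gives $N(E)^q\ls D^{q-1}l$. If $l\ge1$, then $K_0(E+x)\ls\min\{1,D|E|/l\}$, so $N(E)^q\ls(D/l)^{q-2}$. By homogeneity of $K$,
\begin{equation}\label{e-scales}
\cT_{p,q}(\mu)\ls\sup_E\sum_{j\in\mathbb Z}N(2^jE)\ls1+\log d\cdot\sup_EN(E).
\end{equation}

{\bf Step III.} We claim that
\begin{equation}\label{e-N}
N(E)^q\ls(Dd^{-1/2})^{q-1}+D^{q-1/2}\delta^{n-1}/H .
\end{equation}
If $|E|\ge1$, then $N(E)\ls1$ by \eqref{e-sup}. So let $|E|\le1$, and enclose $E$ in a set \eqref{e-box}. We estimate $K_0(E+x)$ by integrating in the order $u_n,\dots,u_2,t$. Each $u_i$ is confined to an interval of length at most $2r_i$. The variable $t$ is confined to a subinterval of $[1,2]$ of length at most $2\bar r$, where $\bar r:=\min\{r_1,1\}$.

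Suppose that $r_i\ge d^{1/2}\delta$ for some $i\ge2$. By \eqref{e-la}, the integral in $u_i$ is $\ls d^{1/2}r_i$. Hence $K_0(E+x)\ls Dd^{-1/2}|E|$, and \eqref{e-N} follows from \eqref{e-sup}.

Otherwise $r_i<d^{1/2}\delta\le1/H$ for all $i\ge2$. Write $\ell_2(y_1)=cy_1$ and $v:=u_2-c$. Split $K_0=\sigma_1+\sigma_2$, where $\sigma_1$ is the part with $|v|\le4/(H\bar r)$. By \eqref{e-la}, $\sigma_1$ has mass $\ls1/(H\bar r)$, and $\sigma_1(E+x)\ls D|E|\bar r/r_1$. So the right side of \eqref{e-sup} for $\sigma_1$ is
\[
\ls D^{q-1}r_2\cdots r_n/H\le D^{q-1/2}\delta^{n-1}/H .
\]

For $\sigma_2$, the second constraint in \eqref{e-box} reads $|tv-w|\le r_2$, where $w:=x_2-cx_1$. As $|v|>4/(H\bar r)\ge4r_2$, it forces $|v|\sim|w|$. Thus $|w|\bar r\gs1/H\ge r_2$, and $v$ lies in an interval of length $\ls|w|\bar r$. By \eqref{e-la}, the corresponding values of $u_2$ have $\la$-measure $\ls|w|\bar r$. For each such $v$, the admissible $t$ form a set of length $\ls r_2/|w|$. So the integral in $(t,u_2)$ is $\ls r_1r_2$, and $\sigma_2(E+x)\ls Dd^{-1}|E|$. By \eqref{e-sup}, this completes the proof of \eqref{e-N}.

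Since $n\ge3$ and $q\ge12n$, the right side of \eqref{e-N} divided by $D^{q-2}\delta^2$ is at most
\[
d^{5n+1-(q-1)/2}+d^{3(n-1)/2-2n}\le2d^{-n/2}.
\]
The right side of \eqref{e-N} is at least $1$. By \eqref{e-big} and \eqref{e-scales}, the ratio $\cT_{p,q}(\mu)/\|T_{\mu,\g}\|_{L^p\to L^q}$ therefore tends to $0$ as $d\to\infty$. \qed

\section{Boundedness and compactness of commutators}\label{s6}

We deduce Theorem \ref{t-com} from the kernel characterizations and two results of \cite{GHWY}. In parts (ii) and (iii), constants may also depend on $\Om$ and $b$.

\begin{proof}[Proof of Theorem \ref{t-com}]
Part (i) follows from \eqref{e-dom}, Theorem \ref{t-plane} and Theorem \ref{t-convex}(i).

(ii) If $|y|\le r$ and $|x|\ge2r$, then $(|x|^\alpha-|y|^\alpha)^m\sim|x-y|^{m\alpha}$. The hypothesis thus gives
\begin{equation}\label{e-far}
\|T_{\Om,\g}\chi_E\|_{L^q(\{|x|\ge2r\})}\ls|E|^{1/p}\qquad\text{for all }E\subset\B_r .
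\end{equation}

Let $n=2$. In the proof of Proposition \ref{p-low}, it suffices to consider intervals $J$ meeting $[-1,1]$ with $|J|\le1$. Then $P_J\subset\B_8$, and $U_I\subset\{|x|\ge16\}$ when $|I|\le|J|/8$. So \eqref{e-far} bounds the sum over these $I$. The terms with $|I|>|J|/8$ are controlled by those with $|I|=|J|/8$. Hence $\cC_{p,q}(\Om)<\infty$.

Let $n\ge3$, and let $E\subset\B_r$ be an origin-symmetric convex body. By \eqref{e-far} for $E/10$ and H\"older's inequality,
\[
|E/10|\,K(E\setminus\B_{r/2})\le\int_{2E\setminus\B_{r/5}}T_{\Om,\g}\chi_{E/10}\ls|E|^{1+s}.
\]
For an ellipsoid $E$ with longest semiaxis $l$, apply this to $E\cap\B_r$ with $r=2^{-j}l$, $j\ge0$. We get $K(E)\ls\sum_j(2^{-j}|E|)^s\ls|E|^s$.

(iii) Let $b\in\cmoa$. By \cite[Theorem 1.7]{GHWY}, $b$ is constant if $\alpha=1$, and $b$ is a $\lipa$ limit of $C_c^\infty$ functions if $\alpha<1$. In the first case $\com=0$. In the second case, the pointwise bound behind \eqref{e-dom} shows that $\com$ depends continuously on $b\in\lipa$ in operator norm. By this, part (i) and the hypothesis on $\Om$, we may assume that $b\in C_c^\infty$ and that $\Om$ is bounded.

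The parts of the kernel with $|x-y|<\ep$ and with $|x-y|>1/\ep$ are then $\ls(\ep^{m(1-\alpha)}+\ep^{m\alpha})|x-y|^{\g-n}$. Their operator norms tend to $0$ with $\ep$. The rest of the kernel is bounded and compactly supported in $\R^{2n}$, so it defines a compact operator. Hence $\com$ is compact.

Conversely, \cite[Proposition 2.5]{GHWY} provides, for each cube $Q$, sets $F_1,F_2$ of measure $|Q|/2$ in a fixed dilate of $Q$ such that
\[
\mathcal O_\alpha(b;Q)^m\ls\sum_{i=1,2}\big\|\com\big(|F_i|^{-1/p}\chi_{F_i}\big)\big\|_q .
\]
Take any sequence of cubes with $|Q|\to0$, $|Q|\to\infty$ or ${\rm dist}(0,Q)\to\infty$. Along it, the functions $|F_i|^{-1/p}\chi_{F_i}$ tend weakly to $0$ in $L^p$. If $\com$ is compact, the right side therefore tends to $0$. Thus $b\in\cmoa$.
\end{proof}

\end{document}
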